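\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{\bf A short proof of Chung's law of the iterated logarithm for $\alpha$-time Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent{\it Let $Z_t=X(Y_t)$, where $X$ is a two-sided Brownian motion and $Y$ is an independent symmetric $\alpha$-stable process, $0<\alpha\le 2$. We give a short proof of the law of the iterated logarithm (LIL) stated by Nane,
$$
\liminf_{T\to\infty}T^{-1/(2\alpha)}(\log\log T)^{(1+\alpha)/(2\alpha)}\sup_{0\le t\le T}|Z_t|=D_\alpha\quad a.s.,
$$
with its exact constant. The upper bound follows from the Borel--Cantelli lemma for independent events, with no correlation estimates. The lower bound follows from counting the small intervals visited by $Y$. For $\alpha<2$ this count also closes a gap in the original proof, pointed out by Aurzada and Lifshits.}
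\end{abstract}

\section{Introduction}

Let $\{X_x:x\in\R\}$ be a two-sided Brownian motion, so that $\{X_x:x\ge0\}$ and $\{X_{-x}:x\ge0\}$ are independent standard Brownian motions. Let $Y$ be an independent symmetric stable L\'evy process of index $\alpha\in(0,2]$, with c\`adl\`ag paths and $Ee^{i\xi Y_t}=e^{-t|\xi|^\alpha}$. Nane \cite{nane} calls
\begin{equation}\label{defZ}
Z_t=X(Y_t),\qquad t\ge0,
\end{equation}
the $\alpha$-time Brownian motion. Up to a linear change of time, the case $\alpha=2$ is Burdzy's iterated Brownian motion \cite{burdzy}.

Laws describing the slowest growth of a running maximum go back to Chung \cite{chung}, and for stable processes to Taylor \cite{taylor}. Hu, Pierre-Loti-Viaud and Shi \cite{hu} proved such a law for iterated Brownian motion. The following extension to all $\alpha$ is the main theorem of \cite{nane}. Throughout, $\lambda_\alpha$ is the first eigenvalue of $(-\Delta)^{\alpha/2}$ on $(-1,1)$ with zero exterior condition, and
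$$
\beta=\frac{1+\alpha}{2\alpha},\qquad \varphi(T)=T^{1/(2\alpha)}(\log\log T)^{-\beta}.
$$

\begin{theorem}\label{main}
For every $\alpha\in(0,2]$,
$$
\liminf_{T\to\infty}\frac{1}{\varphi(T)}\sup_{0\le t\le T}|Z_t|=D_\alpha\quad a.s.,
$$
where $D_\alpha=C_\alpha^{\beta}$ and
$C_\alpha=(\pi^2/8)^{\alpha/(1+\alpha)}(1+\alpha)(2^\alpha\lambda_\alpha)^{1/(1+\alpha)}\alpha^{-\alpha/(1+\alpha)}$.
\end{theorem}

For example, $D_1=\pi\sqrt{\lambda_1}$. (The abstract of \cite{nane} has $\pi^2\sqrt{\lambda_1}$, which does not agree with the theorem there.) We use the constant only in the form
\begin{equation}\label{min}
C_\alpha=\min_{r>0}\Big(\frac{\pi^2r}{4}+\frac{\lambda_\alpha}{r^\alpha}\Big),
\end{equation}
which is checked by differentiation. The two terms are the cost of keeping $X$ small on $[-r,r]$ and the cost of keeping $Y$ inside $[-r,r]$.

The same argument proves the companion statement \cite[Theorem 1.2]{nane}. For its case $\alpha=2$, see Khoshnevisan and Lewis \cite{kl}.

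\begin{theorem}\label{main1}
For every $\alpha\in(0,2]$,
$$
\liminf_{T\to\infty}\frac{1}{\varphi(T)}\sup_{0\le t\le T}\big|X(|Y_t|)\big|=\frac{D_\alpha}{\sqrt2}\quad a.s.
$$
\end{theorem}

Most of the proof of Theorem \ref{main} in \cite{nane} is spent on the upper bound. Following \cite{hu}, it estimates the pair correlations of dependent small ball events. This requires an anti-concentration bound for $\sup|Z|$, both tails of the distribution of $\sup Y$, and a second moment form of the Borel--Cantelli lemma. We constrain the increments of $X$ and of $Y$ separately, on deterministic intervals. The resulting events are independent, and none of those estimates is needed. Passing to increments is a classical device, and \cite[\S3.3]{nane} uses it for local times.

The lower bound in \cite{nane} rests on a small ball estimate whose proof identifies the set $Y([0,1])$ with the interval $[\inf Y,\sup Y]$. As Aurzada and Lifshits \cite{al} observed, this is invalid for $\alpha<2$, because $Y$ jumps. They proved that $-\log P[\sup_{t\le1}|Z_t|\le u]$ has order $u^{-1/\beta}$, and left open the existence and value of the constant. We know of no later proof, so we establish the sharp estimate here (Theorem \ref{smallball}).

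Two ideas in that proof come from \cite{al}. One is to reduce the problem to the number of small intervals needed to cover the range of $Y$; see also Linde and Shi \cite{ls}. The other is to cut time into blocks. In \cite{al} one counts the blocks in which the covering number does not grow. We instead put a small exponential penalty on each newly visited interval and apply a rearrangement inequality within each block. This loses nothing in the constant. The outcome, Lemma \ref{cells}, is a version of the Donsker--Varadhan upper bound for sausages and random walk ranges \cite{dv1,dv2}. We prove it directly, without their results or any large deviation theory. The Tauberian theorem and the small ball estimate for $\sup Y-\inf Y$ used in \cite{nane} are not needed either.

All proofs are in \S2, and no result of \cite{nane}, \cite{hu} or \cite{al} is used. We do not consider the theorems of \cite{nane} on the local time and the range.

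\section{Chung's LIL for $\alpha$-time Brownian motion}

Section 2.1 contains the small ball estimate. The two halves of Theorem \ref{main} follow in Sections 2.2 and 2.3, and Theorem \ref{main1} in Section 2.4.

\subsection{Preliminaries}

For a process $U$ write $U^*(t)=\sup_{0\le s\le t}|U_s|$, and let $|A|$ denote the Lebesgue measure of a set $A$. The processes $X$, $Y$ and $Z$ are self-similar with indices $1/2$, $1/\alpha$ and $1/(2\alpha)$.

We quote two classical results. The first identifies the principal eigenvalue as the rate of exit from an interval (see \cite{chung,taylor,mogul}): for each $r>0$,
\begin{equation}\label{exit}
\lim_{t\to\infty}\frac1t\log P[Y^*(t)\le r]=-\frac{\lambda_\alpha}{r^\alpha},
\qquad
\lim_{t\to\infty}\frac1t\log P[X^*(t)\le 1]=-\frac{\pi^2}{8}.
\end{equation}
The second is a rearrangement inequality.

\begin{theorem}[Brascamp, Lieb and Luttinger \cite{bll}]
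Let $f_1,\dots,f_k$ be nonnegative integrable functions on $\R$, and let $L_1,\dots,L_k$ be linear forms on $\R^m$. The integral $\int_{\R^m}\prod_j f_j(L_jx)\,dx$ does not decrease when every $f_j$ is replaced by its symmetric decreasing rearrangement.
\end{theorem}

The increments of $X$ and $Y$ have symmetric decreasing densities, since their laws are mixtures of centered Gaussian laws. Hence, for $U=X$ or $U=Y$, times $0<t_1<\dots<t_m$, and Borel sets with $|A_i|\le2r$,
\begin{equation}\label{rearr}
P[\,U(t_i)\in A_i,\ 1\le i\le m\,]\le P[\,|U(t_i)|\le r,\ 1\le i\le m\,].
\end{equation}
This use of rearrangement is standard; see \cite{blm}.

Call the intervals $[j\delta,(j+1)\delta)$, $j\in\mathbb Z$, the \emph{$\delta$-cells}. Our first lemma says that, for suitably small $\delta$, keeping $X$ small at one point of a cell costs nearly as much as keeping it small on the whole cell.

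\begin{lemma}\label{brown}
For every $\kappa\in(0,\pi^2/8)$ there are $\delta>0$ and $M<\infty$ such that, whenever a set $K\subset\R$ meets $N$ of the $\delta$-cells,
$$
P\Big[\sup_{x\in K}|X_x|\le1\Big]\le Me^{-\kappa\delta N}.
$$
\end{lemma}

\begin{proof}
Choose $b$ with $\sqrt{2\kappa}<b<\pi/2$, and let $|y|\le1$. We have $E\cos(b(y+X_s))=e^{-b^2s/2}\cos(by)$, and the cosine on the left is nonnegative unless $|X_s|>\pi/(2b)-1$. Since $\cos(by)\ge\cos b>0$, it follows that
$$
E\big[\cos(b(y+X_s));\ |y+X_s|\le1\big]\le\rho(s)\cos(by),
$$
where
$$
\rho(s)=e^{-b^2s/2}+\frac{P[\,|X_s|>\pi/(2b)-1\,]}{\cos b}=1-\frac{b^2s}{2}+o(s)\qquad(s\to0).
$$
Put $\delta=m^{-2}$ and $s=(m-1)\delta$. Since $b^2/2>\kappa$, we can fix an integer $m\ge2$ so large that $\rho(s)\le e^{-\kappa m\delta}$. The Markov property then gives, for all $j\ge0$,
\begin{equation}\label{grid}
P[\,|X(is)|\le1,\ 1\le i\le j\,]\le e^{-\kappa m\delta j}/\cos b .
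\end{equation}

Suppose that $K$ meets $N_+$ cells in $[0,\infty)$, and let $j=\lfloor N_+/m\rfloor$. Counting these cells outward from $0$, pick a point of $K$ in every $m$-th one. With $x_0=0$, this gives points $x_1,\dots,x_j\in K$ such that $x_i-x_{i-1}\ge s$. Comparing increments, we see that $(X(x_i))_{i\le j}$ has the law of $(X(is)+X'(x_i-is))_{i\le j}$, where $X'$ is an independent copy of $X$. Condition on $X'$ and apply (\ref{rearr}), which here is Anderson's inequality \cite{anderson}, and then (\ref{grid}). We obtain
\begin{equation}\label{half}
P[\,|X_x|\le1\text{ for all }x\in K\cap[0,\infty)\,]\le e^{-\kappa\delta(N_+-m)}/\cos b .
\end{equation}
The same argument applies on $(-\infty,0)$, with $N-N_+$ in place of $N_+$. The two halves of $X$ are independent, so the two bounds multiply.
\end{proof}

Next we count the cells visited by $Y$. Fix $\delta>0$ and let $n$ be a large real number. Let $V_t$ be the union of the $(\delta/n)$-cells that meet $\{Y_s:s\in[0,t]\cap\mathbb Q\}$, and let $N_t$ be the number of these cells. Both depend on $n$, and $n|V_t|=\delta N_t<\infty$. Rational times are used only to make measurability evident.

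\begin{lemma}\label{cells}
For all $\delta>0$ and $r>0$,
$$
\limsup_{n\to\infty}\frac1n\log P[\,|V_n|\le2r\,]\le-\frac{\lambda_\alpha}{r^\alpha}.
$$
\end{lemma}

\begin{proof}
Fix an integer $R\ge1$, the length of a time block, and put $q=2P[Y^*(R)\le r]$. By (\ref{exit}), $q>0$. For an integer $m\ge1$ and a Borel set $A$, let $H(A)$ be the number of $i\in\{1,\dots,m\}$ with $Y(iR/m)\notin A$. Then
$$
e^{-H(A)/R}=\prod_{i=1}^m\Big(e^{-1/R}+(1-e^{-1/R})\,1_A\big(Y(iR/m)\big)\Big).
$$
Expanding the product and applying (\ref{rearr}) to each term, we get
\begin{equation}\label{soft}
Ee^{-H(A)/R}\le Ee^{-H([-r,r])/R}\qquad\text{whenever }|A|\le2r .
\end{equation}
On $\{Y^*(R)\le r\}$ we have $H([-r,r])=0$. On the complement, $H([-r,r])\to\infty$ a.s.\ as $m\to\infty$, because $Y$ is right continuous and a.s.\ has no jump at time $R$. So the right side of (\ref{soft}) tends to $q/2$. Fix $m$ for which it is at most $3q/4$.

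Let $G$ be the event that two of the points $Y(iR/m)$, $1\le i\le m$, are within distance $\delta/n$ of each other. These points are a.s.\ distinct, so $P[G]\le q/4$ for all large $n$. We consider only such $n$.

Let $t$ be a multiple of $R$ and $\mathcal F_t=\sigma(Y_s:s\le t)$. The process $\{Y_{t+s}-Y_t:s\ge0\}$ is a copy of $Y$ independent of $\mathcal F_t$. Define $H'$ and $G'$ from it as $H$ and $G$ were defined from $Y$. Off $G'$, the points $Y(t+iR/m)$ lie in distinct cells, so each one that falls outside $V_t$ contributes its own new cell. That is,
$$
N_{t+R}-N_t\ge H'(V_t-Y_t)\qquad\text{off }G'.
$$
The set $V_t-Y_t$ is determined by $\mathcal F_t$, so (\ref{soft}) gives
$$
E\big[e^{-(N_{t+R}-N_t)/R}\,\big|\,\mathcal F_t\big]\le\frac{3q}{4}+P[G']\le q\qquad\text{on }\{|V_t|\le2r\}.
$$
Since $V_t$ increases with $t$, induction on $j$ yields
$$
E\big[e^{-N_{jR}/R};\ |V_{jR}|\le2r\big]\le q^j,\qquad j\ge0.
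$$
Take $j=\lfloor n/R\rfloor$. If $|V_n|\le2r$, then $|V_{jR}|\le2r$ and $N_{jR}\le2rn/\delta$. Therefore $P[\,|V_n|\le2r\,]\le e^{2rn/(\delta R)}q^{\lfloor n/R\rfloor}$, and
$$
\limsup_{n\to\infty}\frac1n\log P[\,|V_n|\le2r\,]\le\frac{2r}{\delta R}+\frac1R\log\big(2P[Y^*(R)\le r]\big).
$$
Let $R\to\infty$ and use (\ref{exit}).
\end{proof}

Together the two lemmas give the small ball constant of $Z$.

\begin{theorem}\label{smallball}
For every $\alpha\in(0,2]$,
$$
\lim_{u\to0^+}u^{1/\beta}\log P[Z^*(1)\le u]=-C_\alpha .
$$
\end{theorem}

\begin{proof}
Put $n=u^{-1/\beta}$. By scaling, the probability equals $p_n=P[Z^*(n)\le n^{-1/2}]$. Fix $\kappa\in(0,\pi^2/8)$ and take $\delta$ and $M$ from Lemma \ref{brown}. Conditionally on $Y$, apply that lemma to the two-sided Brownian motion $x\mapsto n^{1/2}X(x/n)$ and the set $K=\{nY_s:s\in[0,n]\cap\mathbb Q\}$. This set meets $N_n$ of the $\delta$-cells, so
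$$
p_n\le M\,Ee^{-\kappa n|V_n|}.
$$
Fix $h>0$ and an integer $J$ with $2\kappa Jh\ge C_\alpha$. Splitting according to the value of $|V_n|$,
$$
Ee^{-\kappa n|V_n|}\le e^{-C_\alpha n}+\sum_{j=1}^Je^{-2\kappa(j-1)hn}P[\,|V_n|\le2jh\,].
$$
By Lemma \ref{cells} and (\ref{min}), the $j$-th summand decays exponentially in $n$ at rate at least
$$
2\kappa jh+\frac{\lambda_\alpha}{(jh)^\alpha}-2\kappa h\ \ge\ \frac{8\kappa}{\pi^2}\,C_\alpha-2\kappa h .
$$
Letting $h\to0$ and then $\kappa\uparrow\pi^2/8$ gives $\limsup n^{-1}\log p_n\le-C_\alpha$.

Conversely, $Z^*(n)\le n^{-1/2}$ holds if $Y^*(n)\le r$ and $|X|\le n^{-1/2}$ on $[-r,r]$. Hence $p_n\ge P[Y^*(n)\le r]\,P[X^*(rn)\le1]^2$ for every $r>0$. Now (\ref{exit}) and (\ref{min}) give $\liminf n^{-1}\log p_n\ge-C_\alpha$.
\end{proof}

\subsection{Proof of the lower bound}

This step is the usual one. Let $0<c<C_\alpha$ and $a>1$. By scaling and Theorem \ref{smallball},
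$$
P[Z^*(T)\le c^\beta\varphi(T)]=P\big[Z^*(1)\le(c/\log\log T)^\beta\big]=(\log T)^{-C_\alpha/c+o(1)} .
$$
This is summable along $T=a^k$. So, almost surely, $Z^*(a^k)>c^\beta\varphi(a^k)$ for all large $k$. For large $k$ and $a^k\le T\le a^{k+1}$ we have $Z^*(T)\ge Z^*(a^k)$ and $\varphi(T)\le a^{1/(2\alpha)}\varphi(a^k)$. Hence
$$
\liminf_{T\to\infty}\frac{Z^*(T)}{\varphi(T)}\ge a^{-1/(2\alpha)}c^\beta\quad a.s.
$$
Let $a\downarrow1$ and $c\uparrow C_\alpha$ along sequences.

\subsection{Proof of the upper bound}

From Section 2.1 we need only (\ref{exit}). Let $c>C_\alpha$. By (\ref{min}) there are $0<r<r'$ with
$$
\gamma:=\frac{\pi^2r'}{4}+\frac{\lambda_\alpha}{r^\alpha}<c .
$$
For large $k$ put
\begin{gather*}
T_k=\exp\big(k(\log k)^2\big),\qquad n_k=c^{-1}\log\log T_k\sim c^{-1}\log k,\\
\ell_k=(T_k/n_k)^{1/\alpha},\qquad b_k=r'\ell_k,\qquad a_k=(\ell_k/n_k)^{1/2}=c^\beta\varphi(T_k).
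\end{gather*}
Since $T_{k-1}/T_k\le k^{-\log k}$, the ratios $T_{k-1}/T_k$ and $\ell_{k-1}/\ell_k$ tend to $0$ faster than any power of $1/k$. In particular, $b_k$ is increasing for large $k$.

Let $B_k$ be the event that
$$
\sup_{T_{k-1}\le t\le T_k}|Y_t-Y_{T_{k-1}}|\le r\ell_k
\quad\text{and}\quad
\sup_{b_{k-1}\le x\le b_k}|X(\pm x)-X(\pm b_{k-1})|\le a_k ,
$$
the latter for both choices of sign. The events $B_k$ involve increments over non-overlapping intervals, so they are independent. By scaling and (\ref{exit}),
\begin{align*}
P[B_k]&\ge P[Y^*(T_k)\le r\ell_k]\,P[X^*(b_k)\le a_k]^2\\
&=P[Y^*(n_k)\le r]\,P[X^*(r'n_k)\le1]^2=k^{-\gamma/c+o(1)} .
\end{align*}
Thus $\sum P[B_k]=\infty$, and almost surely infinitely many $B_k$ occur.

It remains to bound the initial pieces of the two paths,
$$
\xi_k=\ell_k^{-1}Y^*(T_{k-1}),\qquad \eta_k=a_k^{-1}\sup_{|x|\le b_{k-1}}|X_x| .
$$
L\'evy's maximal inequality gives $E[Y^*(1)^{\alpha/2}]\le2E|Y_1|^{\alpha/2}<\infty$. So, by scaling,
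$$
E\xi_k^{\alpha/2}=O\big((n_kT_{k-1}/T_k)^{1/2}\big),\qquad E\eta_k=O\big((n_k\ell_{k-1}/\ell_k)^{1/2}\big).
$$
Both sequences are summable, and therefore $\xi_k\to0$ and $\eta_k\to0$ a.s.

If $B_k$ occurs and $\xi_k\le r'-r$, then $Y^*(T_k)\le(\xi_k+r)\ell_k\le b_k$. Consequently
$$
Z^*(T_k)\le\sup_{|x|\le b_k}|X_x|\le(1+\eta_k)a_k=(1+\eta_k)c^\beta\varphi(T_k).
$$
Almost surely this happens for infinitely many $k$, so $\liminf_{T\to\infty} Z^*(T)/\varphi(T)\le c^\beta$ a.s. Letting $c\downarrow C_\alpha$ along a sequence completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{main1}}

The outer process is now $x\mapsto X(|x|)$. Each of its halves is a Brownian motion, and at least $N/2$ of the cells in Lemma \ref{brown} lie on the same side of $0$. By (\ref{half}), that lemma holds for this process with $N/2$ in place of $N$ in the bound. In the events $B_k$, and in the last paragraph of the proof of Theorem \ref{smallball}, only one half of $X$ has to be constrained, so the Brownian probabilities are no longer squared.

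Both changes replace $\pi^2r/4$ by $\pi^2r/8$, and the rest of the argument is unchanged. The constant $C_\alpha$ becomes
$$
\min_{r>0}\Big(\frac{\pi^2r}{8}+\frac{\lambda_\alpha}{r^\alpha}\Big)=2^{-\alpha/(1+\alpha)}C_\alpha ,
$$
whose $\beta$-th power is $D_\alpha/\sqrt2$. \qed

\begin{thebibliography}{99}

\bibitem{anderson} T. W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, \emph{Proc. Amer. Math. Soc.} 6 (1955), 170--176.

\bibitem{al} F. Aurzada and M. Lifshits, On the small deviation problem for some iterated processes, \emph{Electron. J. Probab.} 14 (2009), 1992--2010; arXiv:0806.2559.

\bibitem{blm} R. Ba\~nuelos, R. Lata\l a and P. J. M\'endez-Hern\'andez, A Brascamp--Lieb--Luttinger-type inequality and applications to symmetric stable processes, \emph{Proc. Amer. Math. Soc.} 129 (2001), 2997--3008.

\bibitem{bll} H. J. Brascamp, E. H. Lieb and J. M. Luttinger, A general rearrangement inequality for multiple integrals, \emph{J. Funct. Anal.} 17 (1974), 227--237.

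\bibitem{burdzy} K. Burdzy, Some path properties of iterated Brownian motion, in \emph{Seminar on Stochastic Processes, 1992}, Birkh\"auser, Boston, 1993, 67--87.

\bibitem{chung} K. L. Chung, On the maximum partial sums of sequences of independent random variables, \emph{Trans. Amer. Math. Soc.} 64 (1948), 205--233.

\bibitem{dv1} M. D. Donsker and S. R. S. Varadhan, Asymptotics for the Wiener sausage, \emph{Comm. Pure Appl. Math.} 28 (1975), 525--565.

\bibitem{dv2} M. D. Donsker and S. R. S. Varadhan, On the number of distinct sites visited by a random walk, \emph{Comm. Pure Appl. Math.} 32 (1979), 721--747.

\bibitem{hu} Y. Hu, D. Pierre-Loti-Viaud and Z. Shi, Laws of the iterated logarithm for iterated Wiener processes, \emph{J. Theoret. Probab.} 8 (1995), 303--319.

\bibitem{kl} D. Khoshnevisan and T. M. Lewis, Chung's law of the iterated logarithm for iterated Brownian motion, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 32 (1996), 349--359.

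\bibitem{ls} W. Linde and Z. Shi, Evaluating the small deviation probabilities for subordinated L\'evy processes, \emph{Stochastic Process. Appl.} 113 (2004), 273--287.

\bibitem{mogul} A. A. Mogul'skii, Small deviations in a space of trajectories, \emph{Theory Probab. Appl.} 19 (1974), 726--736.

\bibitem{nane} E. Nane, Laws of the iterated logarithm for $\alpha$-time Brownian motion, \emph{Electron. J. Probab.} 11 (2006), 434--459; arXiv:math/0508261.

\bibitem{taylor} S. J. Taylor, Sample path properties of a transient stable process, \emph{J. Math. Mech.} 16 (1967), 1229--1246.

\end{thebibliography}
\end{document}
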